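\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\F {{\mathcal F}}
\def\HH {{\mathcal H}}
\def\R {{\mathcal R}}
\def\U {{\mathcal U}}
\def\dist {{\rm dist}}
\def\tr {{\rm tr}}

\begin{document}

\title{Fat minors and the Assouad-Nagata dimension\\ of hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graphs that exclude a minor, an induced minor or a fat minor have finite Assouad-Nagata dimension.
In the first two cases the class is closed under taking induced subgraphs, and in the third case it is not.
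We prove that no change of the graphs by a quasi-isometry, or even by a coarse embedding, can remove this difference.
If the graphs with no $3$-fat $(154\times154)$-grid minor coarsely embed into the members of a hereditary class, then this class contains every graph as an induced minor, contains every finite metric space with distortion arbitrarily close to $1$, and has infinite Assouad-Nagata dimension.
In particular, $3$-fat minors cannot be reduced to $2$-fat minors, even if the excluded graph may be replaced by an arbitrary one.
This is a common strengthening of the counterexamples to the fat minor conjecture of Davies, Hickingbotham, Illingworth and McCarty and of Albrechtsen and Davies.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $n$ be a nonnegative integer.
A function $g:{\mathbb R}^+\to{\mathbb R}^+$ is an \emph{$n$-dimensional control function} of a metric space if, for every $r>0$, the space is covered by $n+1$ collections $\U_1,\dots,\U_{n+1}$ of sets of diameter at most $g(r)$ such that any two points in distinct members of the same collection are at distance more than $r$.
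The \emph{Assouad-Nagata dimension} of a class of metric spaces is the least $n$ for which one linear function is an $n$-dimensional control function of all its members.
It is infinite if there is no such $n$.
Graphs are always given their shortest-path metric.

Bonamy et al.\ \cite{bbeglps} proved that proper minor-closed classes have asymptotic dimension at most $2$.
Liu \cite{liu} and Distel \cite{distel} independently proved the same bound for Assouad-Nagata dimension, also in the presence of edge weights.
A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.
Liu's machinery for tree-decompositions is designed for hereditary classes, and his paper ends by asking about a family of classes that are not hereditary, namely those that exclude a fat minor.

\subsection{Fat minors and induced minors}

Let $G$ and $H$ be graphs and let $K$ be a positive integer.
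A \emph{model} of $H$ in $G$ consists of pairwise disjoint connected sets $U_x\subseteq V(G)$ for $x\in V(H)$, and internally disjoint $U_x$--$U_y$ paths $E_{xy}$ for $xy\in E(H)$, such that $E_{xy}$ avoids $U_z$ for $z\notin\{x,y\}$.
The model is \emph{$K$-fat} if any two of these sets and paths are at distance at least $K$ in $G$, except for the pairs $U_x,E_e$ with $x$ an end of $e$.
If such a model exists, then $H$ is a \emph{$K$-fat minor} of $G$.
We say that $H$ is an \emph{induced minor} of $G$ if there are pairwise disjoint connected sets $U_x\subseteq V(G)$ for $x\in V(H)$ such that, for distinct $x$ and $y$, some edge of $G$ joins $U_x$ and $U_y$ if and only if $xy\in E(H)$.
Excluding a $2$-fat minor and excluding an induced minor are the same condition, up to subdividing the edges of the excluded graph.

Georgakopoulos and Papasoglu \cite{gp} conjectured that every graph with no $K$-fat $H$ minor is quasi-isometric, with constants depending only on $K$ and $H$, to a graph with no $H$ minor.
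This would transfer the metric theory of minor-closed classes to fat minors.
Liu \cite{liu} observed that, for bounding the dimension, it would be enough to allow the second excluded graph to differ from $H$.
Both forms of the conjecture are false.
	\begin{itemize}
		\item Davies, Hickingbotham, Illingworth and McCarty \cite{dhim} found a graph $H$ such that the graphs with no $3$-fat $H$ minor are not uniformly quasi-isometric to graphs with no $2$-fat $H$ minor.
		They also proved that $K$-fat can always be reduced to $3$-fat.
		Smaller counterexamples to the conjecture are given in \cite{adg}.
		\item Albrechtsen and Davies \cite{ad} proved that the graphs with no $3$-fat $(154\times154)$-grid minor are not uniformly quasi-isometric to the members of any proper minor-closed class.
	\end{itemize}

The dimension bound nevertheless survives.
Hickingbotham, Illingworth, Micek and Walczak \cite{himw} proved that excluding a planar fat minor bounds the Assouad-Nagata dimension.
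Walczak \cite{walczak} presented a proof for every excluded fat minor and announced the bound $2$.
So the classes that exclude an induced minor are hereditary, have finite Assouad-Nagata dimension, and are much richer than minor-closed classes.
They are the natural remaining candidates for a corrected conjecture.

\begin{question} \label{q_thin}
Given $K$ and $H$, is there a graph $H'$ such that the graphs with no $K$-fat $H$ minor are uniformly quasi-isometric to graphs with no $H'$ induced minor?
If not, are they at least uniformly quasi-isometric to members of a hereditary class of finite Assouad-Nagata dimension?
\end{question}

Neither counterexample above answers this question: the first keeps $H$ fixed, and the second concerns ordinary minors.
We show that both parts have a negative answer, for a kind of map that is much weaker than a quasi-isometry.

Let $a$ and $b$ be positive integers.
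An \emph{$(a,b)$-map} from a graph $G$ to a graph $G'$ is a function $f:V(G)\to V(G')$ such that
	\begin{itemize}
		\item[(M1)] $\dist_{G'}(f(u),f(v))\leq a$ for every $uv\in E(G)$, and
		\item[(M2)] $\dist_{G'}(f(u),f(v))\geq 2a+2$ whenever $\dist_G(u,v)\geq b$.
	\end{itemize}
Throughout the paper, $\F$ denotes the class of finite connected graphs with no $3$-fat $(154\times154)$-grid minor.

\begin{theorem} \label{thm_minor}
For any positive integers $a$ and $b$ there is a constant $C$ with the following property.
For every integer $m\geq2$ there is a graph $G\in\F$ on at most $C^m$ vertices such that every graph that receives an $(a,b)$-map from $G$ contains all $m$-vertex graphs as induced minors.
\end{theorem}

The same construction also prescribes distances in induced subgraphs of the target.

\begin{theorem} \label{thm_metric}
Let $a$ and $b$ be positive integers, let $(X,\delta)$ be a finite metric space, and let $\epsilon>0$.
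Then there are a graph $G\in\F$ and a real number $\Lambda>0$ with the following property.
Every graph that receives an $(a,b)$-map from $G$ has a finite connected induced subgraph $J$ with vertices $o_x$ for $x\in X$ such that
$$\Lambda\,\delta(x,y)\leq\dist_J(o_x,o_y)\leq(1+\epsilon)\Lambda\,\delta(x,y)\qquad\text{for all }x,y\in X.$$
\end{theorem}

\subsection{Applications}

We say that $\F$ \emph{coarsely embeds} into a class $\HH$ of graphs if there are functions $\rho_-,\rho_+$ with $\lim_{x\to\infty}\rho_-(x)=\infty$ such that every $G\in\F$ has a map $f$ into some $G'\in\HH$ with
$$\rho_-(\dist_G(u,v))\leq\dist_{G'}(f(u),f(v))\leq\rho_+(\dist_G(u,v))\qquad\text{for all }u,v\in V(G).$$
Uniform quasi-isometries are a special case.
All these maps are $(a,b)$-maps for one pair $(a,b)$: choose $a\geq\rho_+(1)$, and then choose $b$ with $\rho_-(x)\geq2a+2$ for all $x\geq b$.
So Theorem \ref{thm_minor} answers the first part of Question \ref{q_thin}.

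\begin{corollary} \label{cor_thin}
The class $\F$ does not coarsely embed into any class that excludes a fixed graph as an induced minor or as a $2$-fat minor.
\end{corollary}

In particular, the number $3$ in the reduction of \cite{dhim} is best possible no matter how the excluded graph is changed.
Theorem \ref{thm_metric} answers the second part of the question.

\begin{corollary} \label{cor_dim}
Let $\HH$ be a hereditary class into which $\F$ coarsely embeds.
Then the following statements hold.
	\begin{enumerate}
		\item For every $\epsilon>0$, every finite metric space embeds into a connected member of $\HH$ with distortion at most $1+\epsilon$.
		\item The Assouad-Nagata dimension of $\HH$ is infinite.
	\end{enumerate}
\end{corollary}

Recall that $\F$ itself has finite Assouad-Nagata dimension \cite{himw}.
By Corollary \ref{cor_dim}, this cannot be deduced by replacing the members of $\F$ with members of a hereditary class of finite dimension.
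Statement 1 gives the same conclusion for other metric properties.
For example, not all finite metric spaces embed into $L_1$ with bounded distortion \cite{llr}, so $\F$ does not coarsely embed into any hereditary class whose members do.

\subsection{Remarks}

The graphs that we use are not new.
They were constructed by Nguyen, Scott and Seymour \cite{nss} to refute the weak coarse Menger conjecture, and were modified by Albrechtsen and Davies \cite{ad}.
We quote from \cite{ad} that they belong to $\F$, and this is the only external result used to prove Theorems \ref{thm_minor} and \ref{thm_metric}.
The plan of finding a linkage in a quasi-isometric image of such a graph, and completing it to a minor, comes from \cite{dhim,ad}.
In \cite{dhim} it is carried out for $2$-fat minors, using a gadget with one binary tree.
Our contribution is to obtain arbitrarily many pairwise non-adjacent routes from the recursive construction (Lemma \ref{rails}), and to control the lengths in the resulting induced subgraphs.

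Our results are negative.
We do not obtain a structure theorem for graphs that exclude a fat minor.
We also do not decide whether graphs that exclude an induced minor are quasi-isometric to graphs that exclude a minor.
Corollary \ref{cor_thin} shows that these are different problems: a positive answer to the second would not settle the first.

\subsection{Proof sketch}

The graph $G$ is a long narrow channel, along which many binary trees are attached.
All these trees have the same root.
It is shown in \cite{nss,ad} that any two paths that traverse the channel and avoid the root come within distance $2$ of each other.
The reason is that they are forced through sibling vertices of some tree.
An $(a,b)$-map may identify such siblings or make them adjacent, so no routing chosen in advance in $G$ can be expected to give non-adjacent routes in the target $G'$.

We let $G'$ choose the routing.
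Remove the top $b$ levels of a tree, and map the remaining subtrees into $G'$.
If the images of two subtrees meet or are adjacent, then a route may pass from one to the other, and we put them in the same group.
Each group has a connected image, and the images of distinct groups are non-adjacent.
The groups can be arranged arbitrarily along the leaves, but a greedy choice of groups always carries one additional route across the tree.
Each time we change groups, we exchange this route with one of the routes already constructed.
By induction we obtain $m$ pairwise non-adjacent routes in $G'$.

One further level of the construction supplies links between any two routes at many places.
Routes and links together form what we call a ladder.
It is then easy to find any graph as an induced minor, and distances can be adjusted by choosing where along the ladder each link is placed.

\subsection{Organization of this paper}

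Section \ref{sec:basic} fixes notation.
In Section \ref{sec:blocks} we describe the graphs and determine which of their parts can be close to each other.
We construct the routes in Section \ref{sec:rails} and the ladders in Section \ref{sec:ladders}.
The theorems and corollaries are proved in Section \ref{sec:universal}.
Section \ref{sec:concluding} contains some questions.

\section{Basic terminologies} \label{sec:basic}

For a positive integer $k$, let $[k]=\{1,\dots,k\}$.
A set of vertices is \emph{connected} if it induces a nonempty connected subgraph.
Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them.

Let $f$ be an $(a,b)$-map from a finite graph $G$ to a graph $G'$.
For every edge $e=uv$ of $G$, fix a path $P_e$ in $G'$ of length at most $a$ between $f(u)$ and $f(v)$.
The \emph{trace} of a subgraph $Q$ of $G$ is
$$\tr(Q)=f(V(Q))\cup\bigcup_{e\in E(Q)}V(P_e).$$
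The trace of a set of subgraphs is the union of their traces.

\begin{lemma} \label{trace}
Let $Q$ and $Q'$ be subgraphs of $G$.
	\begin{enumerate}
		\item If $Q$ is connected, then $\tr(Q)$ is connected.
		\item $|\tr(Q)|\leq|V(Q)|+a|E(Q)|$.
		\item If $\dist_G(V(Q),V(Q'))\geq b$, then $\tr(Q)$ and $\tr(Q')$ are anticomplete.
	\end{enumerate}
\end{lemma}

\begin{pf}
Statements 1 and 2 are immediate.
Every vertex of $\tr(Q)$ is within distance $a$ of $f(V(Q))$, and similarly for $Q'$.
So in Statement 3 the two traces are at distance at least $(2a+2)-2a=2$ by (M2).
\end{pf}

\section{Blocks} \label{sec:blocks}

Fix a positive integer $b$.
Let $h=d=2b$ and $n=2^{h+1}-1$.
For every $m\geq1$ we define a graph $B_m$, called a \emph{block}.
It has a \emph{root}, \emph{left terminals} $s_1,\dots,s_m$ and \emph{right terminals} $t_1,\dots,t_m$.

The block $B_1$ consists of a path of length $d+1$ from $s_1$ to $t_1$, together with an isolated root.
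A \emph{chain} of copies $H_1,\dots,H_p$ of $B_m$ is obtained from disjoint copies by identifying their roots and, for all $i\in[p-1]$ and $j\in[m]$, identifying the terminal $t_j$ of $H_i$ with the terminal $s_j$ of $H_{i+1}$.
The block $B_{m+1}$ is built as follows.
	\begin{itemize}
		\item Take a chain $H_1,\dots,H_n$ of copies of $B_m$.
		For $i\in[n]$, let $V_i$ be the set of left terminals of $H_i$, and let $V_{n+1}$ be the set of right terminals of $H_n$.
		\item Add a complete binary tree $Y$ of height $h$, with leaves $y_1,\dots,y_{2^h}$ from left to right.
		Identify its root with the root of the chain.
		This vertex is the root of $B_{m+1}$.
		\item For every $p\in[2^h-1]$, join $y_p$ to each vertex of $V_{2p+1}$, and join $y_{p+1}$ to each vertex of $V_{2p}$, by new paths of length $d+1$.
		These paths are called \emph{spines}.
		\item The terminals $s_1,\dots,s_m$ are the left terminals of $H_1$, and $t_1,\dots,t_m$ are the right terminals of $H_n$.
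		Let $s_{m+1}=y_1$ and $t_{m+1}=y_{2^h}$.
	\end{itemize}
We call $Y$ the \emph{top tree} of $B_{m+1}$, and we say that it has \emph{level} $m+1$.
For $m\geq2$, the block $B_m$ is the connected graph denoted by $G_{h,d,m}$ in \cite[Section 3]{ad}.

\begin{theorem}[{\cite[Section 3]{ad}}] \label{no_grid}
For every $m\geq2$, the $(154\times154)$-grid is not a $3$-fat minor of $B_m$.
\end{theorem}

From now on, let $G=B_M$ for some $M\geq2$.
A \emph{sub-block} is $G$ itself or one of the copies of a block that occur in the recursive construction of $G$.
A \emph{tree} of $G$ is the top tree of a sub-block.
A \emph{long path} is a spine of a sub-block or the path in a copy of $B_1$.
We will use the following consequences of the construction.
	\begin{itemize}
		\item[(B1)] Every edge of $G$ lies in exactly one tree or long path.
		The internal vertices of a long path have degree two.
		An end of a long path is either a leaf of a tree or lies in no tree.
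		\item[(B2)] All trees have the same root.
		Any other common vertex of two trees is the last leaf of one and the first leaf of the other, and then the two trees have the same level.
		\item[(B3)] An edge of $G$ that is incident with a sub-block, but does not belong to it, meets it only in its root or its terminals.
	\end{itemize}

By (B2), every vertex in a tree has a well-defined \emph{depth}.
A \emph{branch} is the subtree formed by a vertex of depth $b$ and all its descendants in one tree.
A \emph{piece} is a branch or a long path.
A \emph{cluster} is a component of the graph formed by all branches together with all ends of long paths.
No cluster contains the root.
A cluster is either a single vertex that lies in no tree, or a union of branches of trees of one level.
In the first case we give it level $1$, and in the second case we give it the level of those trees.

\begin{lemma} \label{clusters}
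Let $\Gamma$ be a cluster.
	\begin{enumerate}
		\item At most one vertex of $\Gamma$ is a terminal of some sub-block, and $\Gamma$ contains at most one branch of each tree.
		\item If $\Gamma$ meets a sub-block $B$, then either $\Gamma$ is contained in $B$ or it contains a terminal of $B$.
		\item If $\Gamma$ has level greater than $m$, then it meets no sub-block that is a copy of $B_m$.
	\end{enumerate}
\end{lemma}

\begin{pf}
Call a leaf of a tree \emph{extreme} if it is its first or last leaf.
Since $b\geq1$, a branch contains at most one extreme leaf.
By (B2), two branches can meet only in an extreme leaf.
So a cluster with more than one branch consists of branches of distinct trees that share one extreme leaf.
Every terminal that lies in a tree is an extreme leaf.
This proves Statement 1.

Statement 2 follows from (B3), because $\Gamma$ is connected and avoids the root.
For Statement 3, note that a vertex of a copy of $B_m$, other than the root, lies in no tree of level greater than $m$.
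\end{pf}

\begin{lemma} \label{close_pieces}
If $Q$ and $Q'$ are pieces at distance less than $b$ in $G$, then either some cluster meets both of them, or they are branches of the same tree.
\end{lemma}

\begin{pf}
We may assume that $Q\neq Q'$.
A common vertex of two distinct pieces lies in a cluster, so we may assume that they are disjoint.
Let $P$ be a shortest path between them.
It has length less than $b$ and no internal vertex in $Q\cup Q'$.

The path $P$ contains no internal vertex of a long path $L$.
Indeed, if $L$ is $Q$ or $Q'$, then this follows from the minimality of $P$.
Otherwise $P$ would contain all of $L$, which has length greater than $b$.
Hence every edge of $P$ lies in a tree.

Suppose that $P$ contains a leaf of a tree.
Then all vertices of $P$ have depth greater than $h-b=b$.
So every edge of $P$ lies in a branch, and one cluster contains $P$.

Now suppose that $P$ contains no leaf.
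By (B1), both $Q$ and $Q'$ are branches.
The ends of $P$ have depth at least $b$, so $P$ avoids the root.
By (B2), $P$ lies in one tree, and $Q$ and $Q'$ are branches of that tree.
\end{pf}

\section{Rails} \label{sec:rails}

In this section we fix an $(a,b)$-map $f$ from $G=B_M$ to a graph $G'$, and traces are taken with respect to $f$.
We say that a set of pieces \emph{contains} a vertex, or \emph{meets} a cluster, if one of its members does.
Two sets $R$ and $R'$ of pieces are \emph{independent} if
	\begin{itemize}
		\item[(I1)] no cluster meets both $R$ and $R'$, and
		\item[(I2)] whenever $Q\in R$ and $Q'\in R'$ are branches of the same tree, $\tr(Q)$ and $\tr(Q')$ are anticomplete.
	\end{itemize}

\begin{lemma} \label{independent}
Independent sets of pieces have anticomplete traces.
\end{lemma}

\begin{pf}
Let $R$ and $R'$ be independent, and let $Q\in R$ and $Q'\in R'$.
If $Q$ and $Q'$ are at distance at least $b$, apply Lemma \ref{trace}.
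Otherwise they are branches of the same tree by Lemma \ref{close_pieces} and (I1), and (I2) applies.
\end{pf}

Let $B$ be a sub-block that is a copy of $B_m$.
A \emph{rail system} of $B$ consists of $m$ pairwise independent sets of pieces of $B$, called \emph{rails}, such that each rail has a connected trace and contains a left terminal and a right terminal of $B$.
Every terminal lies in a cluster.
So by (I1), each terminal of $B$ lies in exactly one rail, and each rail contains exactly one left terminal and exactly one right terminal.
A rail need not form a connected subgraph of $G$.

\begin{lemma} \label{chain}
Let $H_1,\dots,H_p$ be sub-blocks that form a chain of copies of $B_m$.
Fix a rail system in each of them, and let $\R$ be the set of all these rails.
Let $\Gamma$ be a cluster.
	\begin{enumerate}
		\item If $\Gamma$ contains a terminal $v$ of some $H_i$, then every rail in $\R$ that meets $\Gamma$ contains $v$.
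		\item Otherwise at most one rail in $\R$ meets $\Gamma$.
	\end{enumerate}
\end{lemma}

\begin{pf}
For Statement 1, suppose that $\Gamma$ meets a rail of $H_j$.
We claim that $v$ is a terminal of $H_j$.
If $\Gamma$ contains a terminal of $H_j$, then that terminal is $v$ by Statement 1 of Lemma \ref{clusters}.
If not, then $\Gamma$ is contained in $H_j$ by Statement 2 of that lemma, and $j\neq i$.
But then $v$ is a common vertex of $H_i$ and $H_j$ other than the root, and hence a terminal of $H_j$, a contradiction.
So $v$ lies in a rail of $H_j$.
By (I1), no other rail of $H_j$ meets $\Gamma$.

For Statement 2, Lemma \ref{clusters} shows that $\Gamma$ is contained in every $H_j$ that it meets.
Two members of the chain share only the root and possibly terminals.
So $\Gamma$ meets at most one of them, and (I1) applies.
\end{pf}

The next lemma is the main step of the proof.

\begin{lemma} \label{rails}
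Every sub-block has a rail system.
\end{lemma}

\begin{pf}
We use induction on the number of left terminals.
In a copy of $B_1$, the long path forms a rail.
Now let $B$ be a copy of $B_{m+1}$, and use the notation $H_i,V_i,Y,y_p$ from its definition.
By the induction hypothesis, each $H_i$ has a rail system.

Form an auxiliary graph on the branches of $Y$, in which two branches are adjacent if their traces are not anticomplete.
The vertex-sets of its components are called \emph{groups}.
Each group has a connected trace, and distinct groups have anticomplete traces.

Let $p_0=0$.
For $k\geq1$, as long as $p_{k-1}<2^h$, let $C_k$ be the group that contains $y_{p_{k-1}+1}$, and let $p_k$ be the largest index such that $C_k$ contains $y_{p_k}$.
Every branch contains $2^b\geq2$ consecutive leaves, so $p_k>p_{k-1}+1$ by induction on $k$.
The process therefore stops with $p_q=2^h$ for some $q$.
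The groups $C_1,\dots,C_q$ are distinct, because their last leaves are distinct.

For each $k\in[q-1]$, choose one rail of $H_{2p_k}$ and \emph{discard} it.
Let $u_k\in V_{2p_k}$ and $w_k\in V_{2p_k+1}$ be its left and right terminals.
We define a digraph $D$ whose arcs are sets of pieces.
Its vertices are the vertices in $V_1\cup\dots\cup V_{n+1}$, together with $y_{p_{k-1}+1}$ and $y_{p_k}$ for $k\in[q]$.
Its arcs are the following.
	\begin{itemize}
		\item Every rail of $H_1,\dots,H_n$ that was not discarded is an arc from its left terminal to its right terminal.
		\item For $k\in[q]$, the group $C_k$ is an arc from $y_{p_{k-1}+1}$ to $y_{p_k}$.
		\item For $k\in[q-1]$, the spine between $y_{p_k}$ and $w_k$ is an arc from $y_{p_k}$ to $w_k$, and the spine between $u_k$ and $y_{p_k+1}$ is an arc from $u_k$ to $y_{p_k+1}$.
	\end{itemize}
Every arc has a connected trace and contains its two ends.

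\medskip

\noindent{\bf Claim 1:} $D$ is a union of $m+1$ vertex-disjoint directed paths from the left terminals of $B$ to the right terminals of $B$.

\noindent{\bf Proof of Claim 1:}
Discarding a rail removes the arc leaving $u_k$ and the arc entering $w_k$.
The two spines with index $k$ replace these arcs.
The first spine is also the unique arc leaving $y_{p_k}$, and the second is the unique arc entering $y_{p_k+1}$.
Hence every vertex in $V_1\cup\{y_1\}$ has in-degree zero and out-degree one, every vertex in $V_{n+1}\cup\{y_{2^h}\}$ has in-degree one and out-degree zero, and every other vertex has in-degree and out-degree one.

Give position $i$ to the vertices of $V_i$, and position $2p-\frac12$ to $y_p$.
The position strictly increases along every arc, so $D$ has no directed cycle.
$\Box$

\medskip

Let $R_1,\dots,R_{m+1}$ be the sets of pieces obtained by taking the union of the arcs along each of these paths.
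Each $R_j$ contains a left terminal and a right terminal of $B$.
Two consecutive arcs contain a common vertex $v$, so their traces both contain $f(v)$.
Thus $\tr(R_j)$ is connected.
It remains to show that the sets $R_j$ are pairwise independent.

\medskip

\noindent{\bf Claim 2:} All arcs of $D$ that meet a given cluster $\Gamma$ lie on the same path of $D$.

\noindent{\bf Proof of Claim 2:}
First suppose that $\Gamma$ meets $Y$.
Then $\Gamma$ has level $m+1$.
By Lemma \ref{clusters}, it meets no $H_i$, and it contains exactly one branch of $Y$.
Let $C$ be the group containing this branch.
The only group that meets $\Gamma$ is $C$.
If a spine of $D$ meets $\Gamma$, then its end in $Y$ lies in $C$.
That end is $y_{p_k}$ or $y_{p_k+1}$ for some $k$, so $C$ is $C_k$ or $C_{k+1}$, respectively.
In either case the spine and $C$ are consecutive arcs of $D$.

Now suppose that $\Gamma$ does not meet $Y$.
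Then no group meets $\Gamma$, and a spine of $D$ can meet $\Gamma$ only in its end in some $V_i$.
If $\Gamma$ contains a vertex $v$ of some $V_i$, then this vertex is unique by Lemma \ref{clusters}.
By Lemma \ref{chain}, every arc that meets $\Gamma$ then has $v$ as an end, so these arcs lie on the path of $D$ through $v$.
If $\Gamma$ contains no such vertex, then at most one arc meets $\Gamma$, again by Lemma \ref{chain}.
$\Box$

\medskip

Claim 2 gives (I1).
For (I2), let $Q\in R_j$ and $Q'\in R_{j'}$ be branches of the same tree, where $j\neq j'$.
If this tree is $Y$, then $Q$ and $Q'$ lie in distinct groups.
Otherwise the tree lies in some $H_i$, and $Q$ and $Q'$ lie in distinct rails of $H_i$.
In both cases their traces are anticomplete.
This proves the lemma.
\end{pf}

\section{Ladders} \label{sec:ladders}

Let $m\geq2$, and let $N$ and $c$ be positive integers.
An \emph{$(m,N,c)$-ladder} in a graph consists of connected sets $Z_{i,k}$ for $i\in[m]$ and $k\in[N]$, and connected sets $L^{ij}_k=L^{ji}_k$ for distinct $i,j\in[m]$ and $k\in[N]$.
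Each of these sets has at most $c$ vertices, and the following hold.
	\begin{itemize}
		\item[(L1)] $Z_{i,k}\cap Z_{i,k+1}\neq\emptyset$ for all $i\in[m]$ and $k\in[N-1]$.
		\item[(L2)] $Z_{i,k}$ and $Z_{j,l}$ are anticomplete unless $i=j$ and $|k-l|\leq1$.
		\item[(L3)] $L^{ij}_k$ intersects $Z_{i,k}$ and $Z_{j,k}$.
		It is anticomplete to every $Z_{i',l}$ with $(i',l)\notin\{(i,k),(j,k)\}$, and to every $L^{i'j'}_l$ with $l\neq k$.
	\end{itemize}
We call the sets $L^{ij}_k$ \emph{links}.
It is important in the next lemma that $c$ does not depend on $N$.

\begin{lemma} \label{ladder}
Let $a$ and $b$ be positive integers, let $m\geq2$, and let $c=|V(B_{m+1})|+a|E(B_{m+1})|$.
Let $N$ and $M$ be positive integers with $M\geq m+1$ and $n^{M-m-1}\geq N$.
Then every graph that receives an $(a,b)$-map from $B_M$ contains an $(m,N,c)$-ladder.
\end{lemma}

\begin{pf}
The copies of $B_{m+1}$ in $B_M$ form a chain of length $n^{M-m-1}$.
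Let $D_1,\dots,D_N$ be its first $N$ members.
The copies of $B_m$ inside them form a chain of length $nN$.
By Lemma \ref{rails}, we can choose a rail system in each of these copies of $B_m$.
Joining the rails at their common terminals partitions them into $m$ sequences, each with one rail from every copy.
Let $R_{i,k}$ be the union of the rails of the $i$-th sequence that lie in $D_k$, and let $Z_{i,k}=\tr(R_{i,k})$.
These sets are connected and satisfy (L1).

By Lemma \ref{chain}, two distinct rails that meet the same cluster have a common terminal, so they are consecutive in one sequence.
Two branches of the same tree that belong to distinct rails lie in the same copy of $B_m$, so their traces are anticomplete.
Hence $R_{i,k}$ and $R_{j,l}$ are independent unless $i=j$ and $|k-l|\leq1$.
Now (L2) follows from Lemma \ref{independent}.

Let $z_k$ be the first leaf of the top tree of $D_k$.
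It is joined by a spine to every vertex in the set $V_3$ of $D_k$.
For $i\in[m]$, let $v_{i,k}$ be the vertex of this set contained in $R_{i,k}$.
Let $S^{ij}_k$ consist of the two spines from $z_k$ to $v_{i,k}$ and $v_{j,k}$, and let $L^{ij}_k=\tr(S^{ij}_k)$.
This set is connected and intersects $Z_{i,k}$ and $Z_{j,k}$.

The set $S^{ij}_k$ has no branch as a member, and it meets only the three clusters containing $z_k$, $v_{i,k}$ and $v_{j,k}$.
The first has level $m+1$, so it meets no rail.
By Lemma \ref{chain}, the second meets only the two rails containing $v_{i,k}$, and both of them are part of $R_{i,k}$.
The same holds for the third with $j$ in place of $i$.
Moreover, all the vertices $z_k$ and $v_{i,k}$ are distinct and are terminals of sub-blocks, so they lie in distinct clusters by Lemma \ref{clusters}.
Therefore $S^{ij}_k$ is independent of every $R_{i',l}$ with $(i',l)\notin\{(i,k),(j,k)\}$, and of every $S^{i'j'}_l$ with $l\neq k$.
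Lemma \ref{independent} gives (L3).

Finally, each set that we defined is contained in some $\tr(D_k)$, so it has at most $c$ vertices by Lemma \ref{trace}.
\end{pf}

\section{Induced minors and induced metrics} \label{sec:universal}

We first derive Theorem \ref{thm_minor}.

\medskip

\noindent{\bf Proof of Theorem \ref{thm_minor}.}
Let $N=m^2$, $M=3m+1$ and $G=B_M$.
Then $G\in\F$ by Theorem \ref{no_grid}, and $n^{M-m-1}\geq N$.
The construction gives $|V(B_{j+1})|\leq n|V(B_j)|+2^{h+1}(1+jd)$ for every $j$.
So $G$ has at most $C^m$ vertices, for some $C$ depending only on $b$.

Let $G'$ receive an $(a,b)$-map from $G$.
By Lemma \ref{ladder}, it contains an $(m,N,c)$-ladder for some $c$.
The sets $Z_i=\bigcup_{k\in[N]}Z_{i,k}$ are connected and pairwise anticomplete.
Let $H$ be a graph with vertex-set $[m]$, and assign distinct numbers in $[N]$ to its edges.
For an edge $ij$ with $i<j$ and with number $k$, take a shortest path from $Z_i$ to $Z_j$ in $G'[Z_i\cup L^{ij}_k\cup Z_j]$, and let $I_{ij}$ be its set of internal vertices.
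Then $I_{ij}$ is a connected subset of $L^{ij}_k-(Z_i\cup Z_j)$ with neighbors in both $Z_i$ and $Z_j$.
By (L3), it is anticomplete to every $Z_{i'}$ with $i'\notin\{i,j\}$ and to the sets chosen for the other edges.
Adding each $I_{ij}$ to $Z_i$ shows that $H$ is an induced minor of $G'$.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

For Theorem \ref{thm_metric}, we represent each point of $X$ by a connected set of bounded size near the beginning of a ladder.
Each pair of points is represented by a loop that runs along the ladder for a suitable distance and then returns.

\medskip

\noindent{\bf Proof of Theorem \ref{thm_metric}.}
We may assume that $|X|\geq2$.
Let $m=|X|(|X|-1)$, and identify $[m]$ with the set of ordered pairs of distinct points of $X$.
Let $c$ be the number in Lemma \ref{ladder}, and let $c_1=c(m^2+m)$.
Choose $\Lambda$ such that
$$2c_1+2cm+3c\leq\epsilon\Lambda\,\delta(x,y)\qquad\text{for all distinct }x,y\in X.$$
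Let $N=\lceil\Lambda\max_{x,y}\delta(x,y)\rceil+2m+1$.
Choose $M\geq m+1$ with $n^{M-m-1}\geq N$, and let $G=B_M$.
Then $G\in\F$ by Theorem \ref{no_grid}.
Let $G'$ receive an $(a,b)$-map from $G$, and fix an $(m,N,c)$-ladder in $G'$.

For $x\in X$, the sets $\bigcup_{k\in[m]}Z_{(x,y),k}$ for $y\in X-\{x\}$ can be joined into one connected set $O_x$ by adding $|X|-2$ links.
In total fewer than $m$ links are needed, so we can give them distinct lower indices, all in $[m]$.
By (L2) and (L3), the sets $O_x$ are then pairwise anticomplete.
Each has at most $c_1$ vertices.

For $i=(x,y)$ and $m<k\leq N$, let
$$A_i(k)=O_x\cup Z_{i,m+1}\cup\dots\cup Z_{i,k},$$
and let $\alpha_i(k)$ be the distance from $O_x$ to $Z_{i,k}$ in $G'[A_i(k)]$.

\medskip

\noindent{\bf Claim 1:} $\alpha_i(m+1)=0$, $\alpha_i(k)\geq k-m-1$, and $\alpha_i(k+1)\leq\alpha_i(k)+c$ if $k<N$.

\noindent{\bf Proof of Claim 1:}
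The first and third assertions follow from (L1), since $Z_{i,k}$ is connected and has at most $c$ vertices.
For the second, note that $O_x$ is anticomplete to $Z_{i,l}$ for $l\geq m+2$.
By (L2), for such $l$, every neighbor in $A_i(k)$ of a vertex of $Z_{i,l}$ lies in some $Z_{i,l'}$ with $l'\geq l-1$.
So a path from $Z_{i,k}$ needs at least $k-m-1$ steps to reach $O_x$.
$\Box$

\medskip

Assign distinct residues modulo $m$ to the unordered pairs of distinct points of $X$.
For such a pair $\{x,y\}$, write $i=(x,y)$, $j=(y,x)$ and $\sigma_{xy}(k)=\alpha_i(k)+\alpha_j(k)$.
Let $k_{xy}$ be the least integer $k>m$ in the assigned residue class with $\sigma_{xy}(k)\geq\Lambda\delta(x,y)$.
By Claim 1 and the choice of $N$, this integer exists and is at most $N$.
If $k_{xy}>2m$, then $\sigma_{xy}(k_{xy}-m)<\Lambda\delta(x,y)$, and otherwise $\sigma_{xy}(k_{xy})\leq2cm$.
So Claim 1 gives
\begin{equation} \label{eq_sigma}
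\Lambda\delta(x,y)\leq\sigma_{xy}(k_{xy})\leq\Lambda\delta(x,y)+2cm.
\end{equation}
Define
$$W_{xy}=L^{ij}_{k_{xy}}\cup\bigcup_{m<l\leq k_{xy}}(Z_{i,l}\cup Z_{j,l}).$$
The numbers $k_{xy}$ are distinct and greater than $m$.
Hence, by (L2) and (L3), the sets $W_{xy}$ are pairwise anticomplete, and $W_{xy}$ is anticomplete to $O_z$ for $z\notin\{x,y\}$.

\medskip

\noindent{\bf Claim 2:} The distance from $O_x$ to $O_y$ in $G'[O_x\cup W_{xy}\cup O_y]$ is at least $\sigma_{xy}(k_{xy})$ and at most $\sigma_{xy}(k_{xy})+3c$.

\noindent{\bf Proof of Claim 2:}
Write $k=k_{xy}$.
The upper bound holds because $Z_{i,k}\cup L^{ij}_k\cup Z_{j,k}$ is connected and has at most $3c$ vertices.
For the lower bound, note that $O_x\cup W_{xy}\cup O_y=A_i(k)\cup L^{ij}_k\cup A_j(k)$.
The sets $A_i(k)$ and $A_j(k)$ are anticomplete, and $A_i(k)-Z_{i,k}$ is anticomplete to $L^{ij}_k$.
So every path from $O_x$ to $O_y$ in this subgraph reaches $Z_{i,k}$ before it leaves $A_i(k)$.
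It therefore has an initial segment in $A_i(k)$ of length at least $\alpha_i(k)$.
By symmetry, it has a final segment in $A_j(k)$ of length at least $\alpha_j(k)$.
These two segments are disjoint.
$\Box$

\medskip

Let $J$ be the subgraph of $G'$ induced by all the sets $O_x$ and $W_{xy}$, and choose $o_x\in O_x$ for each $x\in X$.
The graph $J$ is finite and connected.
For distinct $x,y\in X$, Claim 2 and (\ref{eq_sigma}) give
$$\dist_J(o_x,o_y)\leq\Lambda\delta(x,y)+2cm+3c+2c_1\leq(1+\epsilon)\Lambda\delta(x,y).$$

Conversely, take any path in $J$ from $o_x$ to $o_y$, and cut it at all its vertices in $\bigcup_{z\in X}O_z$.
Consider a resulting subpath whose ends lie in distinct sets $O_z$ and $O_{z'}$.
Its interior is nonempty and connected, so it lies in a single set of the form $W_{uv}$.
This set has neighbors in both $O_z$ and $O_{z'}$, so it is $W_{zz'}$.
By Claim 2 and (\ref{eq_sigma}), the subpath has length at least $\Lambda\delta(z,z')$.
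Summing over these subpaths and using the triangle inequality for $\delta$, we obtain $\dist_J(o_x,o_y)\geq\Lambda\delta(x,y)$.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

\noindent{\bf Proof of Corollary \ref{cor_thin}.}
For induced minors, this is immediate from Theorem \ref{thm_minor}.
Let $H$ be a graph, and let $H'$ be obtained from $H$ by subdividing each edge three times.
Given an induced minor model of $H'$, route each edge of $H$ through the three sets that represent its subdividing vertices, and add the parts of this route in the first and third sets to the sets representing the two ends.
Choosing each route to be a shortest such path, and shortening it to a path between the two enlarged sets, we obtain a $2$-fat model of $H$.
So a class that excludes $H$ as a $2$-fat minor excludes $H'$ as an induced minor.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

\noindent{\bf Proof of Corollary \ref{cor_dim}.}
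Statement 1 follows from Theorem \ref{thm_metric}, because $\HH$ is hereditary.

Suppose that $r\mapsto\gamma r$ is a $k$-dimensional control function of all members of $\HH$.
Let $(X,\delta)$ be a finite metric space, and take $J\in\HH$, $\Lambda$ and the vertices $o_x$ from Theorem \ref{thm_metric} with $\epsilon=1$.
For $r>0$, take a cover of $J$ at scale $2\Lambda r$ and pull it back under $x\mapsto o_x$.
The resulting sets have diameter at most $2\gamma r$, and distinct sets in the same collection are more than $r$ apart.
So the class of all finite metric spaces has Assouad-Nagata dimension at most $k$.
This is impossible, since the finite $(k+1)$-dimensional grids already have dimension $k+1$ \cite{gromov}.
\enspace\vrule height5pt depth0pt width5pt

\section{Concluding remarks} \label{sec:concluding}

The proof of Lemma \ref{rails} uses a feature of distance two.
If the traces of two branches are adjacent, then their union is connected, so an obstacle to being anticomplete is also a usable connection.
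For distance three this fails: two branches may be close only through a vertex that a route is not allowed to use.
This is why one graph can contain no $3$-fat grid of a fixed size while all its coarse images contain large $2$-fat cliques.

For the same reason, our argument gives no counterexample when the excluded minor is itself $2$-fat.
Albrechtsen and Davies \cite{ad} point out that the coarse grid conjecture may still hold in that case.
We leave the general form of this problem open.

\begin{question}
Is every class that excludes an induced minor uniformly quasi-isometric to a class that excludes a minor?
\end{question}

The metric spaces in Theorem \ref{thm_metric} appear at a scale $\Lambda$ that depends on the space.
So the theorem bounds Assouad-Nagata dimension from below, but it says nothing about asymptotic dimension, for which the control function need not be linear.

\begin{question}
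Does every class that excludes a fat minor coarsely embed into a hereditary class of finite asymptotic dimension?
\end{question}

\end{document}
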